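\documentclass[aps,pre,reprint]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Rigorous bounds on tracer dispersion in the convective layer.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bounds on the dispersion of a passive tracer emitted from a uniformly heated surface are derived from the three-dimensional Boussinesq equations, without a closure or a scaling hypothesis. The mean-square separation of particles cannot grow faster than the Bolgiano law $t^5$, and on any slope an exact solution attains this rate. Under a stably stratified atmosphere the ceiling drops to $t^3$, so the $t^5$ law inferred from field data cannot be the long-time asymptote there. Over a heated slope in unstratified fluid there is also a floor. In every solution, a tracer that diffuses like heat reaches a mean distance of order $t^{3/2}$ from its source, with a constant independent of viscosity, and its plume spreads faster than ballistically. If the normalized third moment of concentration stays bounded, the mean separation in this plume obeys Richardson's scaling from both sides.
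\end{abstract}

\maketitle

\section{Introduction}

The rate at which convection spreads material released at the ground controls the dilution of pollutants and aerosols in the daytime atmosphere. It is usually predicted by dimensional arguments, which give different answers according to the flux that is taken to govern the flow (see \cite{Falkovich,Lohse} for reviews). The answers are summarized by the exponent $n$ in the growth of the distance $R$ between two particles,
\begin{equation}
\av{R^2(t)}\sim t^n .
\end{equation}
A constant flux of kinetic energy gives Richardson's value $n=3$. Free-convection similarity, based on the surface buoyancy flux $B$, gives the same power for a ground source \cite{Yaglom}. A constant flux of buoyancy variance gives the Bolgiano--Obukhov value $n=5$ \cite{Bistagnino}.

Skvortsov, Jamriska and DuBois inferred $n$ from the structure function of aerosol concentration measured on a tower. They reported that $n$ starts at 3 and tends at long times to 2 in the neutral layer \cite{Skvortsov10} and to 5 in the convective layer \cite{Skvortsov12}. Other studies of convection favor Kolmogorov scaling \cite{Kumar} and find a short Richardson-like range \cite{Schumacher}. Recent particle tracking shows a brief interval with $n>3$, which has been attributed to the ejection of plumes (see \cite{Shevkar} and references therein).

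Much less has been deduced from the equations of motion. Constantin \cite{Constantin} obtained an upper bound of Richardson form for volume-averaged pair dispersion in a periodic flow driven by a given body force. Kalinin, Menon and Wu \cite{Kalinin} proved that the Rayleigh--Taylor mixing zone grows at most as $t^2$. Both results bound the spreading from above only. Neither applies to a heated wall with prescribed flux, where the driving force is unknown and can grow without limit.

In this paper we bound dispersion over such a wall from above and from below. Let $\alpha$ be the slope of the ground and $\ell$ the distance of a particle from its source. For a tracer with the diffusivity $\kappa$ of heat, in unstratified fluid, we show that every solution obeys
\begin{equation}
\label{main}
10^{-4}B\sin^3\!\alpha\;t^3\le\max_{r\le t}\av{\ell(r)}^2\le C\,\frac{B^2}{\kappa}\,t^5
\end{equation}
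at large $t$. Here and below $C$ denotes a numerical constant that may change from line to line. The Richardson and Bolgiano exponents are thus a floor and a ceiling. We also obtain bounds on $R$ itself, allow for wind and stratification, and identify a concentration statistic that distinguishes the two laws. To our knowledge the left inequality in (\ref{main}) is the first lower bound of Richardson order on tracer displacement that holds for all solutions of a convection problem.

\section{Analytical Procedure}

The fluid occupies $z>0$, and the upward unit vector is $\be=\sin\alpha\,\be_x+\cos\alpha\,\be_z$ with $0\le\alpha\le\pi/2$. Flat ground corresponds to $\alpha=0$. The ambient fluid has a constant buoyancy frequency $N\ge0$. The velocity $\bu$, buoyancy anomaly $b$ and tracer concentration $c$ obey
\begin{align}
\partial_t\bu+\bu\cdot\nabla\bu&=-\nabla p+\nu\Delta\bu+b\,\be,\quad\nabla\cdot\bu=0,\label{mom}\\
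\partial_tb+\bu\cdot\nabla b&=\kappa\Delta b-N^2\bu\cdot\be,\label{buo}\\
\partial_tc+\bu\cdot\nabla c&=D\Delta c .\label{tra}
\end{align}
At the ground $\bu=0$, $-\kappa\partial_zb=B\ge0$ and $-D\partial_zc=1$, so the tracer is emitted at unit rate. Aloft, $b$ and $c$ vanish and $\bu$ tends to a wind $U\be_y$ with $U\ge0$. Initially $c=0$, while the velocity and the buoyancy $b_0$ are arbitrary and may describe an already turbulent layer.

All fields have period $L$ in $x$ and $y$. We consider classical solutions that approach their limits rapidly as $z\to\infty$. The inequalities below hold for as long as such a solution exists. An overbar denotes the average over $x$ and $y$. We write $\int f=\int_0^\infty\bar f\,dz$, $\|f\|_q=(\int|f|^q)^{1/q}$ and $\|f\|=\|f\|_2$. A star denotes the maximum over the time interval $[0,t]$.

A particle observed at time $t$ was emitted from a uniformly random point of a ground cell, at a uniformly random time $\sigma\in[0,t]$. It then follows
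\begin{equation}
\label{sde}
d\bX=\bu(\bX,r)\,dr+\sqrt{2D}\,d\mathbf{W}+\be_z\,d\lambda ,
\end{equation}
where $\mathbf{W}$ is a Brownian motion and the nondecreasing process $\lambda$ reflects the particle at the ground. Positions are not reduced modulo $L$. Since (\ref{tra}) is the Fokker--Planck equation for these particles, any periodic $f$ satisfies
\begin{equation}
\label{occ}
\Big\langle\int_\sigma^tf(\bX_r,r)\,dr\Big\rangle=\frac1t\int_0^t\!\!\int cf\,dr .
\end{equation}

We set $\ell=|\bX_t-\bX_\sigma|$. The separation $R$ is measured between two particles emitted from the same point, with independent release times and noises. It is thus the size of the plume from that point. Clearly
\begin{equation}
\label{tri}
\ell_1-\ell_2\le R\le\ell_1+\ell_2 .
\end{equation}
For solutions that exist at all times we define $n=\limsup_{t\to\infty}\ln\av{R^2}/\ln t$, and we define $m$ in the same way from $\av{\ell^2}$. Four estimates are needed.

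\emph{Concentration.} Let $M_q=\int c^q$, so that $M_1=t$. For $q\ge3$, we write the surface term as the integral of a $z$ derivative and complete the square:
\begin{align*}
\dot M_q&=q(q-1)\int c^{q-2}\big(-\partial_zc-D|\nabla c|^2\big)\\
&\le\frac{q(q-1)}{4D}\,M_{q-2}.
\end{align*}
Induction and the inequality $M_2^2\le M_1M_3$ give, for integers $k\ge1$,
\begin{align}
M_{2k+1}&\le\frac{(2k+1)!}{(k+1)!}\,t\Big(\frac t{4D}\Big)^k\le t\Big(\frac{kt}D\Big)^k,\label{Mq}\\
\|c\|^2&\le D^{-1/2}t^{3/2}.\label{M2}
\end{align}
These bounds do not depend on the flow.

\emph{Energy.} The wind is removed by the background method of Doering and Constantin \cite{Doering}. Put $\bv=\bu-U\psi(z)\be_y$ with $\psi=\min(Uz/\nu,1)$. Because $\bv$ vanishes at the ground, Poincar\'e's inequality gives, for $i=x,y$ and any $a>0$,
\begin{equation}
\label{poin}
\int_{z<a}|v_iv_z|\le\frac12\int_{z<a}|\bv|^2\le\frac{2a^2}{\pi^2}\|\nabla\bv\|^2 .
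\end{equation}
Multiplying (\ref{mom}) by $\bv$ we find
\begin{align*}
\frac12\frac{d}{dt}\|\bv\|^2+\nu\|\nabla\bv\|^2&=\int b\,\bv\cdot\be-U\!\int\psi'v_yv_z\\
&\quad-\nu U\!\int\psi'\partial_zv_y .
\end{align*}
By (\ref{poin}), the second term on the right is at most $\nu\|\nabla\bv\|^2/4$. The third is at most $(\nu U^3)^{1/2}\|\nabla\bv\|\le\nu\|\nabla\bv\|^2/4+U^3$. Hence
\begin{gather}
E(t)\equiv\frac12\|\bv\|^2+\frac\nu2\int_0^t\|\nabla\bv\|^2dr,\nonumber\\
\dot E\le\int b\,\bv\cdot\be+U^3 .\label{dE}
\end{gather}

Next, $\bar b(0)^2\le2\|b\|\|\nabla b\|$ at the ground. Maximizing over $\|\nabla b\|$ gives
\[
B\bar b(0)-\kappa\|\nabla b\|^2\le\tfrac34\big(B^4\|b\|^2/\kappa\big)^{1/3}.
\]
Multiply (\ref{buo}) by $2b$ and add $2N^2$ times (\ref{dE}). The exchange terms cancel, and $Y=2N^2E+\|b\|^2$ satisfies
\[
\dot Y\le2N^2U^3+\tfrac32\big(B^4Y/\kappa\big)^{1/3}.
\]
Introduce
\begin{gather*}
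P=E(0)+U^3t,\qquad T=\min(t,1/N),\\
V=\|b_0\|^2+B^2\kappa^{-1/2}t^{3/2}.
\end{gather*}
Integrating, and using $xY^{1/3}\le Y/3+2x^{3/2}/3$, we get $Y^*\le3N^2P+2V$. For $Nt\ge1$ we use $E^*\le Y^*/2N^2$. For $Nt\le1$, (\ref{dE}) gives $E^*\le P+t(2E^*Y^*)^{1/2}$, and so $E^*\le2P+2t^2Y^*$. In both cases
\begin{equation}
\label{Ebound}
E^*\le8P+4VT^2 .
\end{equation}

\emph{Displacement.} By Skorokhod's formula \cite{Karatzas}, the height of a particle is the largest increment of its unreflected motion over an interval $[r,t]$, with $\sigma\le r\le t$. The largest such increment of $W_z$ is distributed as $|W_z(t)-W_z(\sigma)|$. Therefore
\begin{equation}
\label{path}
\ell\le U(t-\sigma)+\zeta+\Lambda,\qquad\Lambda=\int_\sigma^t|\bv(\bX_r,r)|\,dr,
\end{equation}
where $\zeta$ has mean square $6D(t-\sigma)$ for given $\sigma$.

For $0<\tau\le t$, let $\av{\cdot}_\tau$ be the average over particles of age at most $\tau$, and let $c_\tau$ be their concentration. It solves (\ref{tra}) with the source switched on at time $t-\tau$. Thus $0\le c_\tau\le c$ and $\int c_\tau\le\tau$, and (\ref{M2}) holds for $c_\tau$ with $\tau$ in place of $t$. From (\ref{occ}) and (\ref{path}),
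\begin{align}
\av{\ell}_\tau&\le U\tau+\sqrt{3D\tau}+\frac1\tau\int_{t-\tau}^t\|c_\tau\|\|\bv\|\,dr\label{young1}\\
&\le U\tau+\sqrt{3D\tau}+D^{-1/4}\tau^{3/4}\sqrt{2E^*}.\label{young2}
\end{align}

\emph{Work.} We say that the tracer \emph{marks the heat} if $D=\kappa$, $N=0$, $b_0=0$ and $B>0$. Then $b=Bc$. Let $h(t)=\av{\be\cdot(\bX_t-\bX_\sigma)}$ be the mean rise of the particles. By (\ref{sde}) and (\ref{occ}), the work done by buoyancy up to time $t$ is $Bt\,(h-\av{\lambda}\cos\alpha)$. Since $\lambda\ge0$, (\ref{dE}) gives
\begin{equation}
\label{work}
E(t)\le P+Bt\,h(t)\le P+Bt\av{\ell(t)} .
\end{equation}
The flow can therefore be energetic only if the tracer has traveled far.

\section{Results}

The exponents obtained in this section are collected in Table~\ref{tab}. We begin with the upper bound, which covers flat and sloping ground and any tracer diffusivity.

\begin{table}[h]
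\caption{\label{tab}Exponents of the mean-square distance from the source, $m$, and of the mean-square separation, $n$.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Conditions & $m$ & $n$\\
\hline
Any & $\le5$ & $\le5$\\
Laminar slope flow & $5$ & $5$\\
Stratified, $N>0$ & $\le3$ & $\le3$\\
Unheated, $B=0$, $b_0=0$ & $\le5/2$ & $\le5/2$\\
Slope, tracer marks the heat & $[3,5]$ & $[7/3,5]$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\textbf{Result 1.} \emph{Every solution satisfies $\av{R^2}\le4\av{\ell^2}$ and}
\begin{equation}
\label{ceiling}
\av{\ell^2}\le C\Big[Dt+U^2t^2+\Gamma\,\frac{t^{3/2}}{\sqrt D}\,\big(P+VT^2\big)\Big],
\end{equation}
\emph{where $\Gamma=\sqrt{D/\nu}+\sqrt{\ln(3+G)}$ and $G=D^{1/2}L^2/(\nu^{3/2}t)$. The same bound holds for $\av{\ell}^2$ with $\Gamma$ replaced by 1.}

The first statement follows from (\ref{tri}). The last follows from (\ref{Ebound}) and (\ref{young2}) with $\tau=t$. For (\ref{ceiling}), the Cauchy--Schwarz inequality and (\ref{occ}) give
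\[
\av{\Lambda^2}\le\int_0^t\!\!\int c|\bv|^2dr\le2\int_0^t\!\!\int c\big(|\bar\bv|^2+|\bv'|^2\big)dr,
\]
where $\bv'=\bv-\bar\bv$. Since $|\bar\bv|^2\le2\|\bv\|\|\nabla\bv\|$ at every height and $\int c\le t$,
\[
\int_0^t\!\!\int c|\bar\bv|^2dr\le4E^*t^{3/2}\nu^{-1/2}.
\]

The fluctuation has zero mean on every plane. In our normalization, the Sobolev and Poincar\'e inequalities then give $\|\bv'\|_6^2\le CL^{4/3}\|\nabla\bv\|^2$. Take $q=2k+1$ and $\theta=3/(2q)$. H\"older's inequality yields
\[
\int c|\bv'|^2\le\|c\|_q\,\|\bv'\|^{2(1-\theta)}\|\bv'\|_6^{2\theta},
\]
and (\ref{Mq}) gives $\|c\|_q\le(kt/D)^{1/2}(Dt)^{1/(2q)}$ throughout $[0,t]$. Applying H\"older's inequality in time,
\begin{align*}
\int_0^t\!\!\int c|\bv'|^2dr&\le2E^*t\,\|c\|_q^*\Big(\frac{CL^{4/3}}{\nu t}\Big)^{\theta}\\
&\le2E^*k^{1/2}t^{3/2}D^{-1/2}(CG)^{1/q}.
\end{align*}
With $k=\lceil\ln(3+G)\rceil$ the last factor is bounded by a numerical constant. Together with (\ref{path}) and (\ref{Ebound}), this proves (\ref{ceiling}).

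The term of (\ref{ceiling}) that is produced by the heating is
\begin{equation}
\label{two}
\frac{C\,\Gamma B^2}{\sqrt{\kappa D}}\;t^3\min\big(t^2,N^{-2}\big).
\end{equation}
Hence $n\le5$ always, and $n\le3$ whenever $N>0$, with or without wind. In an unheated layer $V=0$, so $n\le5/2$. The ceiling passes from $t^5$ to $t^3$ at $t=1/N$, which is the reverse of the order proposed in \cite{Skvortsov12}. The period enters only through a logarithm, so the exponents of these bounds are unchanged if $L$ is as large as any power of $t$.

In the rest of the paper $s=\sin\alpha$. We next show that the exponent 5 cannot be lowered.

\textbf{Result 2.} \emph{Let $s>0$, $B>0$, $N=U=0$, and let the fluid start from rest with $b_0=0$. Then}
\begin{equation}
\label{exact}
\av{R^2}=g\,s^2\,\frac{B^2}{\kappa}\,t^5+O(Dt),
\end{equation}
\emph{where $g>0$ depends only on $\nu/\kappa$ and $D/\kappa$.}

The solution is the classical parallel flow along a suddenly heated plate \cite{Goldstein}. The buoyancy solves the heat equation in $z$, and the pressure balances $b\cos\alpha$. The velocity $u(z,t)\be_x$ solves $\partial_tu=\nu\partial_z^2u+sb$ with zero initial and boundary values. By scaling,
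\[
u=sB\kappa^{-1/2}t^{3/2}f\big(z/\sqrt{\kappa t}\big).
\]
The function $f$ is bounded and continuous, with $f(0)=0$. By the maximum principle it is positive elsewhere.

The height of a particle is a reflected Brownian motion. By Brownian scaling, its advective displacement has the law of $sB\kappa^{-1/2}t^{5/2}A$, where
\[
A=\int_{\sigma/t}^1\rho^{3/2}f\Big(\sqrt{2D/(\kappa\rho)}\;|W_{\rho-\sigma/t}|\Big)d\rho .
\]
The law of $A$ does not depend on $t$. The variable $A$ is bounded and almost surely positive. It takes arbitrarily small values with positive probability, because the path can stay close to the ground. Its variance is therefore positive. The two particles have independent displacements, and the noise along $x$ is independent of $A$. This proves (\ref{exact}) with $g=2\,\mathrm{Var}\,A$. The argument also applies to two particles released together at $t=0$.

The coefficient $B^2/\kappa$ is the dissipation rate $\kappa(\partial_zb)^2$ at the ground, so (\ref{exact}) has the Bolgiano form. It arises here from shear in a conducting layer, with no cascade.

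We now turn to the lower bound. Put
\[
u_\circ=(sBt)^{1/2},\qquad d=\max_{r\le t}\av{\ell(r)} .
\]

\textbf{Result 3.} \emph{Let $s>0$ and let the tracer mark the heat. Suppose that $t$ is so large that}
\begin{equation}
\label{large}
sBt^2\ge\max\big(10^4\nu^2/\kappa,\;200\nu\big),\qquad P\le u_\circ^3t/100 .
\end{equation}
\emph{Then every solution satisfies}
\begin{equation}
\label{floor}
d\ge\frac{s\,u_\circ t}{100}=\frac{(s^3Bt^3)^{1/2}}{100}.
\end{equation}
\emph{Moreover, beyond a time that depends only on $s$, $B$, $\nu$, $\kappa$, $U$ and $E(0)$,}
\begin{equation}
\label{pairfloor}
\max_{r\le t}\av{R^2(r)}\ge C^{-1}s^4B^{2/3}\kappa^{1/3}t^{7/3}.
\end{equation}

Heating supplies momentum along the slope. This momentum must be stored, carried aloft or passed to the ground. Each option requires energy, which by (\ref{work}) requires displacement. The treatment of the wall layer follows the bounds on channel friction in \cite{ConstantinDoering,Seis}.

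Suppose that (\ref{floor}) fails. Then (\ref{work}) and (\ref{large}) give
\begin{equation}
\label{Esmall}
E^*\le P+Btd\le u_\circ^3t/50 .
\end{equation}
Set $a=10\nu/u_\circ$ and $H=u_\circ t/4$. Conditions (\ref{large}) and the failure of (\ref{floor}) imply
\[
a\le\sqrt{\kappa t}/10,\qquad a\le H/5,\qquad d\le H/25 .
\]
Let $\phi(z)$ rise linearly from 0 at $z=0$ to 1 at $z=a$, fall linearly to 0 at $z=a+H$, and vanish above. Multiply (\ref{mom}) by $\phi\,\be_x$ and integrate. This field is solenoidal and vanishes at the ground, so the pressure and the wall stress drop out:
\begin{align}
s\int_0^t\!\!\int\phi b\,dr=\Big[\int\phi v_x\Big]_0^t&-\int_0^t\!\!\int\phi'v_xv_z\,dr\nonumber\\
&+\nu\int_0^t\!\!\int\phi'\partial_zv_x\,dr .\label{balance}
\end{align}

For the left side, note that $\phi\ge1-(1-z/a)_+-z/H$ and $b\ge0$. At time $r\le t$ we have $\int b=Br$ and $\int zb\le Brd$. By (\ref{M2}), $\|b\|\le B\kappa^{-1/4}r^{3/4}$. The left side is therefore at least
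\begin{align*}
&u_\circ^2t\Big[\frac12\Big(1-\frac dH\Big)-\frac47\Big(\frac{a}{3\sqrt{\kappa t}}\Big)^{1/2}\Big]\\
&\qquad\ge u_\circ^2t\Big[0.48-\frac{4}{7\sqrt{30}}\Big]>0.37\,u_\circ^2t .
\end{align*}

On the right side we use $\|\phi\|^2=(a+H)/3\le u_\circ t/10$ and $\|\phi'\|^2=1/a+1/H\le0.12\,u_\circ/\nu$. The Reynolds stress is bounded by (\ref{poin}) for $z<a$ and by $|\bv|^2/2$ for $z>a$. With (\ref{Esmall}), the four contributions are at most
\begin{align*}
\text{storage:}&& 2\|\phi\|\sqrt{2E^*}&\le0.127\,u_\circ^2t,\\
\text{stress, }z<a\text{:}&& 4aE^*/(\pi^2\nu)&\le0.082\,u_\circ^2t,\\
\text{stress, }z>a\text{:}&& tE^*/H&\le0.080\,u_\circ^2t,\\
\text{viscous term:}&& \|\phi'\|\sqrt{2\nu tE^*}&\le0.070\,u_\circ^2t .
\end{align*}
Their sum is less than $0.36\,u_\circ^2t$. This contradicts (\ref{balance}) and proves (\ref{floor}).

To pass from $\ell$ to $R$, we show that young particles are still close to the source. Let $t_1\le t$ be a time at which $\av{\ell(t_1)}=d$. Suppose that $\tau$ is chosen so that
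\begin{equation}
\label{near}
\av{\ell(t_1)}_{\tau'}\le d/2\quad\text{for all }\tau'\le\min(\tau,t_1).
\end{equation}
Then $t_1>\tau$, since otherwise $\tau'=t_1$ would give $d\le d/2$. The second particle of a pair has age at most $\tau$ with probability $\tau/t_1\ge\tau/t$. Conditioning on this event does not change the law of the first particle. By (\ref{tri}), the conditional mean of $R$ is at least $d/2$. Jensen's inequality now gives
\begin{equation}
\label{pair}
\av{R^j(t_1)}\ge\frac\tau t\Big(\frac d2\Big)^j,\qquad j=1,2 .
\end{equation}

Take $\tau=s(\kappa t/B)^{1/3}/400$. By (\ref{large}) and (\ref{floor}), $P\le Btd$, so $E^*\le2Btd$. The last term of (\ref{young2}) is then at most
\[
2\cdot400^{-3/4}(s\,u_\circ t\,d)^{1/2}\le20\cdot400^{-3/4}d<d/4 .
\]
The other two terms are $O(t^{1/3})$ and fall below $d/4$ at large $t$. Thus (\ref{near}) holds, and (\ref{pair}) with (\ref{floor}) proves (\ref{pairfloor}).

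The right side of (\ref{floor}) contains none of $\nu$, $\kappa$ and $L$. By dimensional analysis, $t^{3/2}$ is the only power that such a bound can have. A slope is necessary, because on flat ground pure conduction is a solution and has $n=1$. Any slope suffices, however. For air with $B=5\times10^{-3}\,\mathrm{m^2\,s^{-3}}$ and $s=0.01$, the first condition in (\ref{large}) is met after about a minute. Results 1 and 3 also separate the two regimes compared in \cite{Skvortsov12}: $m\le5/2$ over unheated ground, whereas $m\ge3$ over a heated slope.

Finally, we relate the rate of separation to the concentration statistics. Let $J(t)$ be the smallest number $J\ge1$ such that
\begin{equation}
\label{J}
h_+(r)^2\int c^3\le J\Big(\int c\Big)^3\qquad\text{for all }r\le t,
\end{equation}
where $h_+=\max(h,0)$. It is of order one for a tracer spread evenly over a depth comparable to $h$, and large for a tracer confined to thin sheets or filaments. On flat ground $h$ is the height of the centroid of $\bar c$, so $J$ is determined by single-point profiles.

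\textbf{Result 4.} \emph{Let the tracer mark the heat. On flat or sloping ground,}
\begin{equation}
\label{Rup}
\av{R(t)}\le J^{1/4}(8Bt^3)^{1/2}+O(t^{5/4}).
\end{equation}
\emph{If $s>0$, then at large $t$ also}
\begin{equation}
\label{Rlow}
\max_{r\le t}\av{R(r)}\ge C^{-1}s^{15/2}J^{-1}(Bt^3)^{1/2}.
\end{equation}
\emph{The remainder and the threshold time do not depend on $J$ or $L$.}

By (\ref{work}), $\|\bv(r)\|\le\sqrt{2P}+\sqrt{2Bt\,h_+(r)}$ for $r\le t$. Insert this in (\ref{young1}), at any observation time $t'\in[\tau,t]$. The first part contributes at most $\sqrt{2P}\,\kappa^{-1/4}t^{3/4}=O(t^{5/4})$. For the second part,
\[
h_+^2\|c_\tau\|^4\le h_+^2\int c_\tau\int c_\tau^3\le J\tau t^3 .
\]
Hence
\[
\av{\ell(t')}_\tau\le(J\tau/t)^{1/4}(2Bt^3)^{1/2}+O(t^{5/4}).
\]
The choice $\tau=t'=t$ proves (\ref{Rup}). Now choose $\tau=s^6t/(4\cdot400^4J)$. By (\ref{floor}) the first term is at most $d/4$, and so is the remainder at large $t$. Then (\ref{near}) holds, and (\ref{pair}) with $j=1$ proves (\ref{Rlow}).

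Thus, if $J$ is bounded or grows more slowly than any power of $t$, the mean separation over a slope has exactly Richardson's exponent. Conversely, by (\ref{Rup}), a mean separation of order $t^{5/2}$ requires $J$ to be of order $t^4$ or more. Equation (\ref{Mq}) and Result 1 show that $J=O(t^4)$ in every solution. The Bolgiano rate therefore requires the tracer to be, in order of magnitude, as poorly mixed as molecular diffusion permits.

\section{Conclusions}

We have bounded the dispersion of a ground-emitted tracer for all classical solutions of the Boussinesq equations over a heated plane. The Bolgiano exponent $n=5$ is the largest possible, and it is attained by laminar slope flow. It cannot be the long-time exponent under a stably stratified atmosphere, nor can it govern the mean separation of a well-mixed tracer that marks the heat. Over a heated slope, such a tracer must leave its source at least at Richardson's rate, whether it is mixed or not. If it is mixed in the sense of (\ref{J}), its particles also separate at that rate.

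These statements concern time measured from the start of emission, and the lower bounds concern pairs with independent release times. The prefactor in (\ref{two}) is large in air, so a finite interval of faster growth is not excluded. We have not bounded the structure function measured in \cite{Skvortsov12}; the results restrict its interpretation as a long-time separation law. It remains open whether $n=5$ is attained on flat ground, and whether the exponents $7/3$, $5/2$ and the stratified value 3 are sharp. The ratio $J$ can be estimated from concentration profiles, and it may provide a direct test of reported exponents above 3.

\end{document}
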